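# Extremal solutions of a mean curvature equation: boundedness, optimal regularity, and jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mellet and Vovelle constructed the extremal solution of $-\operatorname{div}\big(\nabla u/\sqrt{1+|\nabla u|^2}\big)=H+\lambda u^p$ and proved that it is classical for radial data. They left the non-radial case open. We extend their existence and boundedness theorem to convex nonlinearities of arbitrary growth, in every dimension and with no curvature condition on the boundary. We prove that the extremal solution belongs to $SBV$ and is classical outside a closed null set. The space $SBV$ cannot be replaced by $W^{1,1}$ or $C^0$: under their exact hypotheses the extremal solution can have jumps, in every dimension $n\ge2$. We also prove full regularity for small non-radial data, and for radial data with no curvature condition.

## 1. Introduction

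Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with $C^3$ boundary. Let $\kappa$ be the sum of the principal curvatures of $\partial\Omega$, positive for balls. Put $Tu=\nabla u/\sqrt{1+|\nabla u|^2}$ and $\mathcal Mu=\operatorname{div}Tu$. For $\lambda\ge0$ we study
$$-\mathcal Mu=H(x)+\lambda f(u),\quad u\ge0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{$P_\lambda$}$$
With $P$ denoting perimeter in $\mathbb R^n$, we assume throughout:

**(H)** $H\ge0$ is Lipschitz, and for some $\varepsilon_0>0$ we have $\int_AH\le(1-\varepsilon_0)P(A)$ for all measurable $A\subset\Omega$.

**(F)** $f\in C^1([0,\infty))$, $f(0)\ge0$, $f'>0$ on $(0,\infty)$, and $f$ is convex on some half-line $[t_0,\infty)$.

We exclude the trivial case $H+f(0)\equiv0$.

### Weak solutions

Extend $v\in BV(\Omega)$ by zero and write $Dv=\nabla v\,dx+D^sv$ on $\mathbb R^n$. Set
$$\mathcal A(v)=\int_\Omega\sqrt{1+|\nabla v|^2}\,dx+|D^sv|(\overline\Omega),\qquad \mathcal F_g(v)=\mathcal A(v)-\int_\Omega gv .$$
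Thus $\mathcal A$ includes the term $\int_{\partial\Omega}|v|$. Call $g\ge0$ *admissible* if $\int_Ag\le P(A)$ for all $A\subset\Omega$. The coarea formula then gives $\int g|v|\le|Dv|(\mathbb R^n)$.

A *weak solution* is a function $0\le u\in BV(\Omega)$ such that $g=H+\lambda f(u)$ is admissible and $u$ minimizes $\mathcal F_g$ on $BV(\Omega)$. By [MV, Lemmas 3.1, 3.2] and truncation, the weak solutions of [MV] are exactly those with zero trace. A *classical* solution is one in $C^2(\overline\Omega)$. We say that $u$ *has jumps* if its jump set inside $\Omega$ has positive $\mathcal H^{n-1}$ measure.

### Previous results

Mellet and Vovelle [MV] assume (H) and
$$f(u)=u^p\ \ (p\ge1),\qquad \inf H>0,\qquad H<\kappa\ \text{ on }\partial\Omega. \tag{MV}$$
They prove that minimal weak solutions exist exactly for $\lambda\in[0,\lambda^*]$ and are bounded (Theorem 2.7, Proposition 2.8). For a ball and radial $H$, they prove that these solutions are classical and that a second solution exists for $\lambda$ just below $\lambda^*$ (Theorems 2.9–2.11).

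Their Remark 2.14 extends this to other $f$ of polynomial growth. It announces existence and boundedness for exponential nonlinearities without proof. It also notes that their regularity theorem for the radial extremal solution does not carry over to the right-hand sides $\lambda e^u$ and $\lambda(1+u)^p$.

I know of no later improvement of these theorems. The closest work is by Xu. He proves interior Morrey estimates for stable $W^{3,1}_{\rm loc}$ solutions of $-\mathcal Mu=f(u)$, with a local example showing sharpness for $n\le5$, and removability of the centre for radial stable solutions [X1]. He also proves Liouville theorems below the Joseph–Lundgren exponent [X2]. Solutions with jumps are known in other settings, such as one-dimensional Neumann problems with sign-changing weights [LO]. For the Laplacian, extremal solutions are bounded if $n\le9$ [CFRS] and can be unbounded if $n\ge10$ [JL].

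### New results

**Theorem 1.** There is $\lambda^*\in(0,\infty)$ with the following properties.

1. $(P_\lambda)$ has a weak solution if and only if $\lambda\le\lambda^*$. In that case it has a minimal one, $u_\lambda$, which is nondecreasing in $\lambda$. The extremal solution $u^*=u_{\lambda^*}$ is bounded.
2. For $0<\lambda\le\lambda^*$ we have $u_\lambda\in SBV(\Omega)$, that is, $Du_\lambda$ has no Cantor part. Moreover $u_\lambda$ is a $C^{2,\alpha}_{\rm loc}$ solution outside a relatively closed Lebesgue-null set $S_\lambda\subset\Omega$.
3. If also $H+\lambda f(0)<\kappa$ on $\partial\Omega$, then $S_\lambda$ is compact, and $u_\lambda$ is $C^{2,\alpha}$ up to $\partial\Omega$ and vanishes there.

By part 3, under (MV) our $\lambda^*$ and $u_\lambda$ are those of [MV]. So Theorem 1 contains their main theorem.

**Theorem 2.** In each of the following cases, $u_\lambda$ is classical for all $\lambda\in[0,\lambda^*]$.

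**(a)** $\Omega$ is a ball and $H$ is radial. If moreover $f$ is convex, there is a second classical solution for all $\lambda<\lambda^*$ close to $\lambda^*$.

**(b)** $\Omega$ is arbitrary, $f(u)=u^p$, and $\varepsilon/K\le H\le\varepsilon$, where $K\ge1$ and $0<\varepsilon\le\varepsilon_*(\Omega,p,K)$. Here either $p=1$, or $p>1$ and
$$n<2+\frac{4p}{p-1}+4\sqrt{\frac p{p-1}}. \tag{1}$$

Part (a) covers $-\mathcal Mu=\lambda e^u$ and $-\mathcal Mu=\lambda(1+u)^p$ on every ball in every dimension. Condition (1) holds for all $p>1$ when $n\le10$.

**Theorem 3.**

**(a)** For every $\Omega$, every $f$ satisfying (F) and every $\vartheta\in(0,1)$, there is a positive $H\in C^\infty(\overline\Omega)$ satisfying (H) such that $u_\lambda$ has jumps for all $\lambda\in[\vartheta\lambda^*,\lambda^*]$. If $\kappa>0$, one can also arrange $H<\kappa$ on $\partial\Omega$.

**(b)** For all large $n$ there is a uniformly convex analytic domain on which the constant $H=n-2$ and $f(u)=u$ satisfy (H) and (MV), $\lambda^*\ge n/9$, and $u_\lambda$ has jumps for all $\lambda\in[n/10,\lambda^*]$.

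So the non-radial regularity problem of [MV] has a negative answer. Neither the symmetry of $H$ nor, in high dimensions, that of $\Omega$ can be dropped from their theorem. I do not know whether jumps occur for constant $H$ in low dimensions.

## 2. Tools

For $BV$ functions see [AFP]. The functional $\mathcal A$ is lower semicontinuous in $L^1$ and satisfies $\mathcal A(v\wedge w)+\mathcal A(v\vee w)\le\mathcal A(v)+\mathcal A(w)$. Hence, if $w$ minimizes $\mathcal F_g$,
$$\mathcal F_g(v\wedge w)\le\mathcal F_g(v),\qquad \mathcal F_g(v\vee w)\le\mathcal F_g(v)\qquad\text{for all }v. \tag{2}$$
Also $\mathcal F_g(v_+)\le\mathcal F_g(v)$. If $g\ge0$ is bounded and satisfies the inequality in (H), then $\mathcal F_g$ is coercive, so it has a nonnegative minimizer.

Suppose $\bar g$ is admissible, $\bar u\ge0$ minimizes $\mathcal F_{\bar g}$, and $0\le g\le\bar g$. By (2) for $\bar g$, we have $\mathcal F_g(v\wedge\bar u)\le\mathcal F_g(v)$. The direct method in $\{0\le v\le\bar u\}$ therefore gives global minimizers of $\mathcal F_g$. Choose one with least integral. By (2) it is the least nonnegative minimizer, which we denote by $v[g]$. The construction shows that $v[g]\le\bar u$ and that $v[g]$ is nondecreasing in $g$.

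Call such a $\bar u$ a *supersolution* of $(P_\lambda)$ if $\bar g\ge H+\lambda f(\bar u)$. Given a supersolution, define as in [MV]
$$w_0=0,\qquad g_j=H+\lambda f(w_j),\qquad w_{j+1}=v[g_j]. \tag{3}$$
Then $w_j\le w_{j+1}\le\bar u$ and $\mathcal A(w_{j+1})\le|\Omega|+\int\bar g\bar u$. By lower semicontinuity and dominated convergence, $u_\lambda=\lim w_j$ is a weak solution. It lies below every supersolution, so it is the minimal weak solution.

**Lemma 4 (stability in $BV$).** Let $u=u_\lambda$, $g=H+\lambda f(u)$ and $W=\sqrt{1+|\nabla u|^2}$. Let $\eta$ be Lipschitz, piecewise $C^1$ and nondecreasing, with $\eta(0)=0$. Then
$$\int\eta'(u)\frac{|\nabla u|^2}{W}+|D^s\eta(u)|(\overline\Omega)=\int g\,\eta(u), \tag{4}$$
$$\lambda\int f'(u)\eta(u)^2\le\int\eta'(u)^2\frac{|\nabla u|^2}{W^3}. \tag{5}$$
Also $\lambda\int f'(u)\phi^2\le\int|\nabla\phi|^2$ whenever $\phi\in C_c^1(\Omega)$ and $0\le\phi\le Cu$.

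*Proof.* Let $F(t)=\int_0^tf$ and $J(v)=\mathcal A(v)-\int(Hv+\lambda F(v))$. We first show, following the idea of [MV, Lemma 5.2], that $J(u)\le J(v)$ whenever $0\le v\le u$.

Put $v_j=v\vee w_j$. By (2), $\mathcal F_{g_j}(v_{j+1})\le\mathcal F_{g_j}(v_j)$. Also $F(v_{j+1})-F(v_j)\ge f(w_j)(v_{j+1}-v_j)$. Hence $J(v_{j+1})\le J(v_j)$. Since $v_0=v$ and $v_j\uparrow u$, the claim follows. It can be rewritten as
$$\lambda\int\big[F(v)-F(u)-f(u)(v-u)\big]\le\mathcal F_g(v)-\mathcal F_g(u), \tag{6}$$
where the integrand is nonnegative.

For small $|t|$, the chain rule gives $|D^s(u+t\eta(u))|=|D^su|+t|D^s\eta(u)|$. Thus $t\mapsto\mathcal F_g(u+t\eta(u))$ is $C^2$ near $0$. Its first derivative at $0$ vanishes, which is (4). Its second derivative at $0$ is the right side of (5). Take $v=u-t\eta(u)$ in (6), divide by $t^2$, and apply Fatou's lemma as $t\downarrow0$. This gives (5). The choice $v=u-t\phi$ gives the last assertion in the same way. ∎

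The next lemma is Stampacchia's truncation argument.

**Lemma 5.** There are $c_n,C_n>0$ with the following property. Let $v\ge0$ minimize $\mathcal F_g$, where $0\le g\le\Lambda$, and put $m(t)=|\{v>t\}|$. If $k\ge0$ and $\Lambda m(k)^{1/n}\le c_n$, then $v\le k+C_nm(k)^{1/n}$. In particular, $v$ is always bounded.

*Proof.* For $t\ge k$ let $V(t)=\int(v-t)_+$. Comparison with $v\wedge t$ gives $|D(v-t)_+|(\mathbb R^n)\le m(t)+\Lambda V(t)$. By the Sobolev inequality, $V\le Cm^{1/n}(m+\Lambda V)$. So $V\le2Cm^{1+1/n}$ if $c_n$ is small. Since $V'=-m$, we get $(V^{1/(n+1)})'\le-c$ as long as $V>0$. Finally, $V(k)^{1/(n+1)}\le Cm(k)^{1/n}$. ∎

If $Z$ is a continuous vector field on $\mathbb R^n$ with $\operatorname{div}Z\in L^n_{\rm loc}$, mollifying $Z$ gives
$$\int Z\cdot D\phi=-\int\phi\operatorname{div}Z\qquad\text{for }\phi\in BV(\Omega). \tag{7}$$
Parts (a) and (b) below are a $BV$ form of the Concus–Finn comparison principle [CF].

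**Lemma 6.** Let $v\ge0$ minimize $\mathcal F_g$. Let $U\subset\Omega$ be a Lipschitz open set with outer normal $\nu_U$. Let $b\in C^2(U)\cap C(\overline U)\cap W^{1,1}(U)$, and suppose $Tb$ is the restriction of a field $Z$ as in (7).

(a) If $b\ge0$, $Z=\nu_U$ on $\partial U\cap\Omega$, and $g<-\mathcal Mb$ in $U$, then $v\le b$ in $U$.

(b) If $U\Subset\Omega$, $Z=-\nu_U$ on $\partial U\cap\{b>0\}$, and $g>-\mathcal Mb$ in $U\cap\{b>0\}$, then $v\ge b$ in $U$.

Independently of these hypotheses:

(c) If $w\in W^{2,q}(\Omega)\cap W_0^{1,q}(\Omega)$ with $q>n$, and $g=-\mathcal Mw\ge0$, then $g$ is admissible and $w$ is the unique minimizer of $\mathcal F_g$.

*Proof.* (a) Let $\phi=(v-b)_+1_U$. We claim that $\mathcal A(v)-\mathcal A(v-\phi)\ge\int Z\cdot D\phi$, and check this on each part of the measure.

- For the absolutely continuous parts, it follows from convexity of $\sqrt{1+|\xi|^2}$.
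- The singular parts in $U$ contribute $|D^s\phi|(U)$ to the left side, and $|Z|\le1$ on $\overline U$.
- On $\partial U\cap\partial\Omega$, the density on the left is the trace of $\phi$, because $b\ge0$.
- On $\partial U\cap\Omega$, the density on the left is at least $-\phi$ by the triangle inequality. The density on the right is $-\phi Z\cdot\nu_U=-\phi$.

By (7), $0\ge\mathcal F_g(v)-\mathcal F_g(v-\phi)\ge\int_U(-\mathcal Mb-g)\phi$. So $\phi=0$.

(b) With $\phi=(b-v)_+1_U$, the same check gives $\mathcal A(v)-\mathcal A(v+\phi)\ge-\int Z\cdot D\phi$. Hence $0\ge\int_U(g+\mathcal Mb)\phi$, and $\phi=0$.

(c) Extend $Z=Tw$ to a $W^{1,q}$ field. Admissibility follows from (7). Convexity and (7) give $\mathcal A(w+\phi)-\mathcal A(w)\ge\int g\phi$. By strict convexity and the bound $|Z|<1$ on $\overline\Omega$, equality forces $D\phi=0$. ∎

## 3. Existence and boundedness

**Proposition 7.** Let $0<\lambda_0\le\lambda\le\lambda_1$, and suppose $(P_\lambda)$ has a supersolution. Then $u_\lambda$ is bounded by a constant depending only on $n,|\Omega|,f,\lambda_0,\lambda_1$ and an upper bound for $H$.

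*Proof.* Let $u=u_\lambda$, $\Psi(t)=\int_0^t\sqrt{f'}$ and $\gamma=\sqrt{\lambda_0}/2$. By (F), $f'\ge c>0$ on $[1,\infty)$, so $\Psi(t)\ge c't$ there.

Apply (5) with $\eta=\min(e^{\gamma\Psi}-1,N)$, where $N>3$. Since $|\nabla u|^2/W^3\le1$, the integral $\int f'(u)\eta(u)^2$ is finite and
$$\int f'(u)\eta(u)^2\le\frac14\int f'(u)(1+\eta(u))^2 .$$
Where $\eta\ge3$ we have $\frac14(1+\eta)^2\le\frac49\eta^2$. Where $\eta(u)<3$, $u$ is bounded independently of $N$. Hence $\int f'(u)\eta(u)^2\le C$. Letting $N\to\infty$ gives
$$m(k):=|\{u>k\}|\le Ce^{-2\gamma\Psi(k)}\qquad(k\ge1).$$

There are arbitrarily large $K$ with $\Psi'(K)\le\Psi(K)^2$, since otherwise $\Psi$ would blow up in finite time. For such a large $K$, put $k=K-\Psi(K)^{-2}$. Because $\Psi'$ is eventually nondecreasing,
$$\Psi(k)\ge\Psi(K)-1,\qquad f(K)\le C+K\Psi'(K)^2\le C\Psi(K)^5 .$$
So $m(k)$ is exponentially small in $\Psi(K)$, and we can fix $K$ such that
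$$\big(\sup H+\lambda_1f(K)\big)m(k)^{1/n}\le c_n,\qquad C_nm(k)^{1/n}\le K-k .$$
The iterates (3) satisfy $|\{w_{j+1}>k\}|\le m(k)$. By Lemma 5, $w_j\le K$ therefore implies $w_{j+1}\le K$. Hence $u\le K$. ∎

**Proof of Theorem 1, part 1.** Let $\lambda^*$ be the supremum of the $\lambda$ for which a weak solution exists.

For small $\mu>0$, the isoperimetric inequality shows that $H+\mu$ satisfies (H). The bounded function $v[H+\mu]$ is a supersolution for small $\lambda$. Thus $\lambda^*>0$.

Any weak solution satisfies $u\ge v[H]$, so $\lambda\int f(v[H])\le P(\Omega)$. This integral is positive: either $f(0)>0$, or $H\not\equiv0$ and then $0$ does not minimize $\mathcal F_H$. Thus $\lambda^*<\infty$.

A weak solution is a supersolution for all smaller parameters. So $u_\lambda$ exists for $\lambda<\lambda^*$ and is nondecreasing in $\lambda$. By Proposition 7, it increases to a bounded function as $\lambda\uparrow\lambda^*$. The limiting argument used for (3) shows that this function is a weak solution of $(P_{\lambda^*})$. It is minimal, because any weak solution of $(P_{\lambda^*})$ dominates every $u_\lambda$ with $\lambda<\lambda^*$. ∎

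## 4. Regularity in general domains

Let $u=u_\lambda$ with $\lambda>0$, and let $g=H+\lambda f(u)\le\Lambda$. The subgraph $E=\{(x,z):z<u(x)\}$ minimizes perimeter minus $\int_Eg(x)\,dx\,dz$ under compact perturbations in $\Omega\times\mathbb R$. This follows from Miranda's vertical rearrangement [G1, Ch. 14], which leaves the volume term unchanged. So $E$ is a $\Lambda$-minimizer of perimeter.

We use the following standard facts; see [T] and [M, Part III].

**(R1)** The boundary of a $\Lambda$-minimizer is a $C^{1,\alpha}$ hypersurface with bounded distributional mean curvature, outside a closed $\mathcal H^n$-null set. A boundary point with a tangent ball on one side is regular.

**(R2)** Sequences of $\Lambda$-minimizers are precompact in $L^1_{\rm loc}$. Near a regular boundary point of the limit, their boundaries are eventually regular and converge as graphs in $C^1$. If $\Lambda\to0$, the limit minimizes perimeter.

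**(R3)** A bounded function whose subgraph minimizes perimeter is smooth [G1, Ch. 14].

Let $\Sigma$ be the boundary of $E$ in $\Omega\times\mathbb R$, with outer normal $\nu=(\nu',\nu_{n+1})$. Split its regular part into $\Sigma_+=\{\nu_{n+1}>0\}$ and $\Sigma_0=\{\nu_{n+1}=0\}$. Let $\pi(x,z)=x$.

The set $\pi(\Sigma_+)$ is open and $u$ is $C^{1,\alpha}$ on it. By Schauder theory, $u$ is a $C^{2,\alpha}_{\rm loc}$ solution there. Put $S_\lambda=\Omega\setminus\pi(\Sigma_+)$. For Borel $B\subset\Omega$, the integrals of $\nu_{n+1}$ and $|\nu'|$ over $\Sigma\cap\pi^{-1}B$ equal $|B|$ and $|Du|(B)$ respectively. Therefore
$$|S_\lambda|=0,\qquad |D^su|(B)=\mathcal H^n(\Sigma_0\cap\pi^{-1}B). \tag{8}$$

Near a regular point with $\nu'\neq0$, rotate the $x$ variables so that $E=\{x_1<\rho(x',z)\}$ with $\rho\in C^{1,\alpha}$. The function $\omega=-\partial_z\rho$ is nonnegative, and its zero set corresponds to $\Sigma_0$. On $\{\omega>0\}$ we have $\rho\in C^2$ and $-\mathcal M\rho=H(\rho,x')+\lambda f(z)$. Differentiating in $z$ gives, in the weak sense,
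$$\operatorname{div}(\mathbf a\nabla\omega)=\partial_z\big[H(\rho,x')\big]+\lambda f'(z)\qquad\text{in }\{\omega>0\}. \tag{9}$$
Here $\mathbf a$ is the Hessian of $\sqrt{1+|\xi|^2}$ at $\xi=\nabla\rho$. It is bounded and uniformly elliptic.

The next lemma is a nondegeneracy estimate of the kind familiar from the obstacle problem. It gives both the $SBV$ regularity and the jumps of Theorem 3(a).

**Lemma 8.** Let $\omega\ge0$ be continuous on $\overline B_r\subset\mathbb R^n$ and $C^1$ on $\{\omega>0\}$. Suppose $\operatorname{div}(\mathbf a\nabla\omega)\ge c_0>0$ weakly in $\{\omega>0\}$. Put
$$M(s)=s^{-2}\sup_{B_s}\omega,\qquad\theta(s)=|\{\omega>0\}\cap B_s|/|B_s| .$$
Then, with $C$ depending only on $n$, $c_0$ and the ellipticity bounds,
$$M(r/2)\le C\theta(r)^{1/2}M(r),\qquad\theta(r/2)\le CM(r). \tag{10}$$

*Proof.* The function $\omega_\delta=(\omega-\delta)_+$ is locally Lipschitz. Test the inequality with $\zeta\min(\omega_\delta/s,1)$, where $0\le\zeta\in C_c^\infty(B_r)$, and let $s\downarrow0$. This gives
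$$\operatorname{div}(\mathbf a\nabla\omega_\delta)\ge c_01_{\{\omega>\delta\}}\quad\text{in all of }B_r.$$
The $L^2$–$L^\infty$ estimate for subsolutions [GT, Thm 8.17] gives the first inequality as $\delta\to0$. A cutoff function and Caccioppoli's inequality give
$$c_0|\{\omega>\delta\}\cap B_{r/2}|\le\frac Cr\int_{B_{3r/4}}|\nabla\omega_\delta|\le Cr^{n-2}\sup_{B_r}\omega,$$
which yields the second. ∎

**Proof of Theorem 1, part 2.** It remains to show that $u\in SBV$. A point of $\Sigma_0$ has $z>0$, because $\Sigma\subset\{z\ge0\}$. Also $|\partial_z[H(\rho,x')]|\le\operatorname{Lip}(H)\,\omega$. So in a small chart around such a point, the right side of (9) is at least some $c_0>0$.

On every ball in this chart, (10) and $M(r/2)\le4M(r)$ give $M(r/4)\le CM(r)^{3/2}$. By iteration, there is $\varepsilon_1>0$ such that $M(r)\le\varepsilon_1$ forces $\omega=0$ at the centre of the ball.

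Now centre the balls at a density point of $\{\omega=0\}$. Then $\theta(r)\to0$, so the first inequality in (10) gives $M(2^{-j}r)\to0$. Choose $s$ with $M(s)\le\varepsilon_1/4$. Every ball of radius $s/2$ centred in $B_{s/2}$ then satisfies the smallness condition, so $\omega=0$ in $B_{s/2}$.

Thus almost every point of $\{\omega=0\}$ is interior to that set. The interior is a countable union of boxes on which $\rho$ is independent of $z$. The corresponding pieces of $\Sigma_0$ project into $C^1$ hypersurfaces of $\Omega$. By (8), $D^su$ is concentrated on countably many such hypersurfaces. So it has no Cantor part [AFP, Prop. 3.92]. ∎

Together with (8), this shows:
$$u_\lambda\text{ has jumps}\iff\mathcal H^n(\Sigma_0)>0. \tag{11}$$

**Proof of Theorem 1, part 3.** Let $d=\operatorname{dist}(\cdot,\partial\Omega)$. Choose $\beta>0$ with $H+\lambda f(0)+2\beta\le\kappa$ on $\partial\Omega$. On $U=\{x\in\Omega:d<\delta\}$ define
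$$\chi(s)=1-\beta(\delta-s),\qquad b=\int_0^d\frac{\chi}{\sqrt{1-\chi^2}}\,ds\le2\sqrt{\delta/\beta}.$$
Then $Tb=\chi(d)\nabla d$, which equals $\nu_U$ on $\{d=\delta\}$. Also $-\mathcal Mb=-\beta-\chi(d)\Delta d$, and $-\Delta d=\kappa$ on $\partial\Omega$. So $-\mathcal Mb>H+\lambda f(b)$ in $U$ if $\delta$ is small. Lemma 6(a) and induction give $w_j\le b$ in $U$. Hence $u\le Cd$ near $\partial\Omega$.

Take any sequence $x_j\in\Omega$ with $d_j=d(x_j)\to0$. The functions $u(x_j+d_j\,\cdot)/d_j$ are uniformly bounded on $B_1$, and their subgraphs are $\Lambda d_j$-minimizers. By (R2) and (R3), a subsequence converges in $C^1$ near $0$ to a smooth function. Along it, $x_j\notin S_\lambda$ eventually and $|\nabla u(x_j)|$ is bounded.

It follows that $S_\lambda$ avoids a collar of $\partial\Omega$ and that $u$ is Lipschitz in this collar. The equation is uniformly elliptic there, so standard boundary regularity [LU, GT] applies. ∎

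## 5. Classical extremal solutions

### Proof of Theorem 2(a)

Let $\Omega=B_R$ and $\tau(s)=s/\sqrt{1-s^2}$. For bounded radial $v\ge0$ put
$$\sigma_\lambda[v](r)=\frac1{P(B_r)}\int_{B_r}\big(H+\lambda f(v)\big),\qquad\mathcal T_\lambda v(r)=\int_r^R\tau(\sigma_\lambda[v])\,ds .$$
If $\sup\sigma_\lambda[v]<1$, then $\mathcal T_\lambda v$ lies in $W^{2,\infty}$, vanishes on $\partial B_R$, and solves $-\mathcal M(\mathcal T_\lambda v)=H+\lambda f(v)$.

By minimality, $u=u_\lambda$ is radial. Write $\sigma=\sigma_\lambda[u]$ and $t=\lambda/\lambda^*$. Since $H+\lambda f(u)\le(1-t)H+t(H+\lambda^*f(u^*))$, we have $\sigma\le1-\varepsilon_0(1-t)$. For $\lambda<\lambda^*$, Lemma 6(c) gives $u=\mathcal T_\lambda u$, which is classical by Schauder theory.

**A uniform gradient bound.** Let $\lambda^*/2\le\lambda<\lambda^*$ and $\Lambda=\sup(H+\lambda^*f(u^*))$. Since $\sigma(R)>0$, we have $u>0$ in $B_R$, and hence $u'<0$ on $(0,R]$. Moreover $\sigma\le\Lambda r/n$ and $|\sigma'|\le\Lambda$. So $W^{-2}=1-\sigma^2$ is $2\Lambda$-Lipschitz.

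Fix $r_1\in(0,R/2]$ with $\Lambda r_1/n\le1/2$. On $B_{r_1}$ we have $\sigma\le1/2$. We also have $f'(u)\ge c>0$ there, because $u_{\lambda^*/2}(r_1)\le u\le\sup u^*$. Apply (5) with $\eta$ defined by $\eta(u(r))=\int_{\max(r,r_1)}^RW^3\,ds$. Writing $I=\int_{r_1}^RW^3\,ds$, we get
$$\lambda c|B_{r_1}|\,I^2\le P(B_R)\,I .$$
So $I\le C$. For any $r_0\in[r_1,R]$, the Lipschitz bound gives
$$C\ge I\ge\int_0^{R/4}\big(W(r_0)^{-2}+2\Lambda s\big)^{-3/2}ds .$$
The right side tends to infinity with $W(r_0)$. Hence $\sigma\le1-c'$ uniformly in $\lambda$. This bound passes to the limit $\lambda\uparrow\lambda^*$, so $u^*=\mathcal T_{\lambda^*}u^*$ is classical.

**The second solution.** Let $f$ be convex on $[0,\infty)$, and extend it by $f(0)$ to negative values. For $(\alpha,\lambda)$ near $(u^*(0),\lambda^*)$, the Volterra equation $U(r)=\alpha-\int_0^r\tau(\sigma_\lambda[U])$ has a unique solution on $[0,R]$. The function $\Theta(\alpha,\lambda)=U(R)$ is continuous, and its zeros give classical solutions. By Lemma 6(c), if $\mathcal T_\lambda v\le v$ then $\mathcal T_\lambda v$ is a supersolution.

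Fix $\alpha_1$ slightly larger than $u^*(0)$. We claim that $\Theta(\alpha_1,\lambda^*)<0$. Otherwise $U\ge\mathcal T_{\lambda^*}U$, so $U\ge u^*$, and $\sigma_{\lambda^*}[U]>\sigma_{\lambda^*}[u^*]$ on $(0,R]$. Let $v=(U+u^*)/2$. Convexity of $f$ and strict convexity of $\tau$ on $[0,1)$ give $\tau(\sigma_{\lambda^*}[v])<-v'$ on $(0,R]$. So $v-\mathcal T_{\lambda^*}v\ge c(R-r)$. Then $\mathcal T_\lambda v\le v$ for some $\lambda>\lambda^*$, a contradiction.

For $\lambda<\lambda^*$ close to $\lambda^*$ we still have $\Theta(\alpha_1,\lambda)<0$. The averages of $f(u^*)$ over the balls $B_r$ are bounded below. So for small $\delta>0$ we have $\sigma_\lambda[u^*+\delta]\le\sigma_{\lambda^*}[u^*]$. The monotone map $v\mapsto\delta+\mathcal T_\lambda v$ thus preserves the order interval $[u_\lambda+\delta,u^*+\delta]$, and iteration gives a fixed point $v$.

Then $\Theta(v(0),\lambda)=\delta>0$ and $u_\lambda(0)<v(0)<\alpha_1$. A zero of $\Theta(\cdot,\lambda)$ in $(v(0),\alpha_1)$ gives the second solution. ∎

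### Proof of Theorem 2(b)

For $q>n$, the map $-\mathcal M:W^{2,q}\cap W^{1,q}_0\to L^q$ is $C^1$, with derivative $-\Delta$ at $0$. By the inverse function theorem, Lemma 6(c) and Schauder theory, $u_\lambda$ is classical whenever $\|H+\lambda u_\lambda^p\|_{L^q}$ is small.

By monotonicity it suffices to take $\lambda=\lambda^*$ and $u=u^*$. Writing $I_s=\int u^s$, we must show that $\lambda^qI_{pq}\to0$ as $\varepsilon\to0$, for some $q>n$. Constants below do not depend on $\varepsilon$ or $H$.

Fix a ball $B_{2r}\Subset\Omega$. Apply Lemma 6(b) to the spherical cap $b$ with $-\mathcal Mb=\varepsilon/(2K)$ and $b=0$ on $\partial B_{2r}$. This gives $u\ge c\varepsilon$ on $B_r$. The last assertion of Lemma 4 then gives
$$\lambda\le C\varepsilon^{1-p}. \tag{12}$$
Since $u$ is bounded, powers are allowed in Lemma 4. Taking $\eta(t)=t^{1+s/2}$ in (5) and using $|\nabla u|^2/W^3\le1$ gives $\lambda I_{s+p+1}\le C_sI_s$. Iteration and Hölder's inequality yield
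$$I_{s'}\le C_{s,s'}\,\lambda^{-(s'-s)/(p+1)}I_s\qquad(s'\ge s\ge1). \tag{13}$$

**The case $p>1$.** We use the test functions of Crandall and Rabinowitz [CR]. Let $1\le\beta<p+\sqrt{p^2-p}$ and $s=p+2\beta-1$. Use $t^\beta$ in (5) and $t^{2\beta-1}$ in (4) to get
$$p\lambda I_s\le\frac{\beta^2}{2\beta-1}\big(\varepsilon I_{s-p}+\lambda I_s\big).$$
Since $\beta^2/(2\beta-1)<p$, Hölder's inequality gives $I_s\le C(\varepsilon/\lambda)^{s/p}$. By (1) we can choose $\beta$ and $q$ with $\max(n,s/p)<q<2s/(p-1)$. Then (13) and (12) give
$$\lambda^qI_{pq}\le C\lambda^{\frac{q-s/p}{p+1}}\varepsilon^{s/p}\le C\varepsilon^{\frac{2s-(p-1)q}{p+1}}\to0 .$$

**The case $p=1$.** Let $V=|Du|(\mathbb R^n)$. Combining (4) and (5) for $\eta(t)=t$ gives
$$\int\frac{|\nabla u|^4}{W^3}+|D^su|(\overline\Omega)\le\int Hu\le C\varepsilon V .$$
Splitting $\Omega$ at $|\nabla u|=\delta\le1$, we obtain $V\le\delta|\Omega|+C\delta^{-3}\varepsilon V$. Choosing $\delta=(2C\varepsilon)^{1/3}$ gives $I_1\le CV\le C\varepsilon^{1/3}$. By (13) and (12), $\lambda^qI_q\le C\lambda^{(q+1)/2}I_1\to0$ for every $q>n$. ∎

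## 6. Extremal solutions with jumps

### Proof of Theorem 3(a)

We trap part of the graph in a thin cylindrical shell. Lemma 8 then forces it to be exactly vertical on a set of positive area.

**Step 1: a model right-hand side.** Translate so that $D=B_a\Subset\Omega\Subset B_L$. Choose a smooth convex nonincreasing function $\varphi$ with $\varphi=0$ on $[0,\infty)$ and $\varphi(-a/2)>a+L+2$. On $\overline D$ put
$$b(x)=L+2+\sqrt{a^2-|x|^2}-\varphi(x_1).$$
Then $b\ge L+2$ for $x_1\ge0$, and $b<0$ for $x_1\le-a/2$.

Let $H_0=-\mathcal Mb$ in $D$ and $H_0=0$ outside. Since $D^2b<0$, we have $H_0>0$ in $D$. The graph of $b$ is part of a smooth closed hypersurface, namely a sheared sphere. So $H_0|_D$ extends continuously to $\overline D$. It equals $n/a$ where $x_1\ge0$.

The field $Tb$ is continuous on $\overline D$ and equals $-x/a$ on $\partial D$. Extend it by $-a^{n-1}x/|x|^n$ outside $D$. The resulting continuous field $Z$ satisfies $-\operatorname{div}Z=H_0$, and $|Z|<1$ off $\partial D$. By (7), $\int_AH_0\le P(A)$ for $A\subset\Omega$. If $|A|>0$, equality holds exactly when $A=D$ up to a null set.

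For $\delta\in(0,1)$ put
$$H_1=\Big(1-\delta\big(-\tfrac{x_1}a-\tfrac12\big)_+\Big)H_0 .$$
Then $H_1=H_0$ on $\{b>0\}$ and $\int_DH_1\ge(1-\delta)P(D)$. Also $\int_AH_1<P(A)$ whenever $|A|>0$.

As in [G2], it follows that $\sup_A\int_AH_1/P(A)<1$. Indeed, a sequence of sets with ratio tending to $1$ has bounded perimeters. Its volumes are bounded below, by the isoperimetric inequality and the boundedness of $H_1$. An $L^1$ limit would then violate the strict inequality.

**Step 2: smoothing.** By mollifying a continuous extension of $H_1|_D$, choose $G_\varepsilon\in C^\infty(\mathbb R^n)$ such that $0\le G_\varepsilon\le C_0$, $|G_\varepsilon-H_1|<\varepsilon$ in $D$, and $G_\varepsilon=n/a$ on $\{x_1\ge a/2\}$. Let $\chi_\varepsilon$ be smooth and nonincreasing, equal to $1$ on $[0,a]$ and to $0$ on $[a+\varepsilon,\infty)$. Set
$$H=\varepsilon+\chi_\varepsilon(|x|)\,G_\varepsilon .$$
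Then $H>H_1$ in $\Omega$, $H=\varepsilon$ outside $B_{a+\varepsilon}$, and $\partial_1H\le0$ on $\{x_1>a/2\}$. In particular, if $\kappa>0$ then $H<\kappa$ on $\partial\Omega$ for small $\varepsilon$.

For small $\mu=\mu(\delta)$, the function $\bar g=H_1+3\mu+C_01_{\{a\le|x|\le a+\mu\}}$ satisfies the inequality in (H), because $\|\bar g-H_1\|_{L^n}$ is small. For $\varepsilon<\mu$ we have $H+\mu\le\bar g$. So (H) holds, and $v[\bar g]$ is a supersolution for $\lambda\le\lambda_0:=\mu/f(\sup v[\bar g])$.

By Lemma 6(b), $u_\lambda\ge b$ in $D$. Admissibility, tested on $D$, then gives $\lambda^*\int_Df(b_+)\le\delta P(D)$. Thus
$$0<\lambda_0\le\lambda^*\le C_1\delta, \tag{14}$$
where $\lambda_0$ is independent of $\varepsilon$, and $C_1$ is independent of both $\varepsilon$ and $\delta$.

**Step 3: an upper barrier.** Let $a'=a+\varepsilon$ and $r=|x|$. On $U=\Omega\setminus\overline B_{a'}$ put
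$$\bar b=2\sqrt{a'}\big(\sqrt{L-a'}-\sqrt{r-a'}\big).$$
Then $0\le\bar b\le L$. Also $T\bar b=-\sqrt{a'/r}\;x/r$, which equals $\nu_U$ on $\partial B_{a'}$. Finally,
$$-\mathcal M\bar b=(n-\tfrac32)\sqrt{a'}\,r^{-3/2}\ge\tfrac12a^{1/2}L^{-3/2}=:2c_1 .$$
Now fix $\delta$ with $C_1\delta f(L)\le c_1$, and let $\varepsilon<c_1$. Lemma 6(a) and induction give $w_j\le\bar b$ in $U$. So for all $\lambda\le\lambda^*$,
$$u_\lambda\ge L+2\ \text{ in }B_a\cap\{x_1>0\},\qquad u_\lambda\le L\ \text{ in }\Omega\setminus\overline B_{a+\varepsilon}. \tag{15}$$

**Step 4: the jump.** Take any sequence $\varepsilon\to0$ and any parameters $\lambda\in[\vartheta\lambda^*,\lambda^*]$, where $\lambda^*$ depends on $\varepsilon$. By (14) and Proposition 7, the subgraphs of $u_\lambda$ are $\Lambda$-minimizers with a common $\Lambda$. By (15), near the point $(ae_1,L+1)$ they converge to the solid cylinder $B_a\times\mathbb R$.

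By (R2), their boundaries near this point are eventually graphs $x_1=\rho_\varepsilon(x',z)$ over a fixed small ball of radius $r_0$. Moreover $\rho_\varepsilon\to\sqrt{a^2-|x'|^2}$ in $C^1$. In particular $\omega_\varepsilon=-\partial_z\rho_\varepsilon\to0$ uniformly.

The right side of (9) is
$$-\omega_\varepsilon\,\partial_1H+\lambda f'(z)\ge\vartheta\lambda_0\min_{[L,L+2]}f'>0 .$$
The second inequality in (10) therefore gives $\theta(r_0/2)\to0$. So eventually $\{\omega_\varepsilon=0\}$ has positive measure, and $u_\lambda$ has jumps by (11). The parameters were arbitrary, so every sufficiently small $\varepsilon$ works for the whole interval $[\vartheta\lambda^*,\lambda^*]$. ∎

### Proof of Theorem 3(b)

We use the sliding method with a family of hypersurfaces that overhang $\partial\Omega$.

**Step 1: the domain.** Write $x=(y,t)\in\mathbb R^{n-1}\times\mathbb R$. For $\gamma>0$ define
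$$\ell_0(t)=\tfrac12+\sqrt{t^2+\gamma^2},\qquad\varrho=\sqrt{t^2+(z+\gamma)^2},\qquad\ell(t,z)=\tfrac12+(1+\gamma)\varrho-\frac{tz}{40}.$$
Note that $\ell(t,0)>\ell_0(t)$. Let $(t_1,z_1)=(\frac14,10^{-3})$. When $\gamma=0$ we have $\ell(t_1,z_1)-\ell_0(t_1)\le2z_1^2-z_1/160<0$. So we can fix a small $\gamma>0$, independent of $n$, such that
$$\ell(t_1,z_1)<\ell_0(t_1)<1. \tag{16}$$

Let $\Omega=\{|y|^2+\ell_0(t)^2<1\}$. This domain is analytic and uniformly convex. At least $n-2$ of its principal curvatures equal $(|y|^2+\ell_0^2\ell_0'^2)^{-1/2}>1$. Hence $\kappa>n-2=H$.

Since $\ell_0^2\ge\frac14+t^2$, we have $\Omega\Subset B_{0.9}$. So $P(A)\ge n|A|/0.9$ for $A\subset\Omega$, and the constants $H$ and $1.1n$ both satisfy (H). Lemma 6(a), with $U=\Omega$ and $b=\sqrt{0.81-|x|^2}$, gives $v[1.1n]\le0.9$. Thus $v[1.1n]$ is a supersolution for $\lambda=n/9$, and $\lambda^*\ge n/9$.

**Step 2: the comparison surfaces.** Let $Q=\{(t,z):z\ge0,\ \varrho\le1\}$. On $Q$ we have $\ell\ge\frac12+\frac{79}{80}\varrho$. Differentiating in the direction $\nabla\varrho$ gives
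$$|\nabla\ell|\ge1+\gamma-\frac{2z+\gamma}{40}\ge1+\frac\gamma2-\frac z{20}.$$
Since $z\le1$, it follows that $(1+z/10)|\nabla\ell|\ge1+\gamma/2$ on $Q$.

For $s\in[0,\frac12]$ put $\Phi_s=|y|^2+(\ell+s)^2$. Consider a point with $\Phi_s=1$ and $(t,z)\in Q$. Let $e=\ell+s\in[\frac12,1]$ and $N=|\nabla\Phi_s|/2$. Then $N^2=1-e^2+e^2|\nabla\ell|^2$, so
$$(1+z/10)^2N^2\ge1+\gamma/4 .$$
The Hessian of $\Phi_s$ consists of $2I$ in the $y$ variables and a $2\times2$ block bounded independently of $n$ and $s$. So the mean curvature of $\{\Phi_s=1\}$ satisfies
$$\operatorname{div}\frac{\nabla\Phi_s}{|\nabla\Phi_s|}\le\frac{n+C_\gamma}N\le\frac{(n+C_\gamma)(1+z/10)}{\sqrt{1+\gamma/4}}<(n-2)\Big(1+\frac z{10}\Big)\le H+\lambda z \tag{17}$$
for all large $n$ and all $\lambda\ge n/10$.

**Step 3: sliding.** Suppose that $\lambda\in[n/10,\lambda^*]$ and $u=u_\lambda$ has no jumps. By (11), $\mathcal H^n(\Sigma_0)=0$. So the bounded distributional mean curvature of the regular part of $\Sigma$ equals $H+\lambda z$ almost everywhere. By elliptic regularity, the regular part is smooth and has this mean curvature everywhere.

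Let $G\subset\{z\ge0\}$ be the closed epigraph of $u$ extended by zero, that is, the essential support of $1_{\{z>u(x)\}}$ in $\mathbb R^{n+1}$. By Theorem 1, part 3,
$$\partial G=\Sigma\cup\big((\mathbb R^n\setminus\Omega)\times\{0\}\big).$$
The compact sets $K_s=\{(t,z)\in Q,\ \Phi_s\le1\}$ decrease with $s$, and $K_{1/2}=\emptyset$. By (16), $K_0$ contains a point of $\partial\Omega\times\{z_1\}\subset G$. Let $s$ be the largest value for which $K_s$ meets $G$, and let $X=(x,z)\in K_s\cap G$.

By maximality, $\Phi_s\ge1$ on $G\cap\{(t,z)\in Q\}$, with equality at $X$. Also $\varrho<1$ at $X$ and $\nabla\Phi_s(X)\ne0$. So near $X$ the smooth domain $\{\Phi_s<1\}$ is disjoint from $G$, and $X\in\partial G$. If $z=0$, then $\ell(t,0)>\ell_0(t)$ forces $x\in\Omega$. Hence $X\in\Sigma$ in every case.

Thus $\{\Phi_s<1\}$ touches $\Sigma$ at $X$ from inside the subgraph. By (R1), $X$ is a regular point. The mean curvature of $\{\Phi_s=1\}$ at $X$ is therefore at least $H+\lambda z$. This contradicts (17). ∎

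Step 3 applies to any classical solution, minimal or not. So in this example, for $n/10\le\lambda\le\lambda^*$, problem $(P_\lambda)$ has a bounded weak solution with zero trace but no classical solution.
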